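# Consistent Digital Segments in Almost All Directions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how to replace Euclidean segments by paths in $\mathbb Z^d$ so that the five axioms of *consistent digital segments* hold. In general dimension, the construction of Christ *et al.* (DCG, 2012) covers a $2^{1-d}$ fraction of the directions. Chiu and Korman (SoCG, 2017) showed that its natural extension to all directions has linear Hausdorff distance.

We show that, for every $d$, all but an arbitrarily small fraction of the directions can be covered with $O(\log n)$ Hausdorff distance. We prove that this bound is optimal, even for a system that only covers an arbitrarily narrow cone. We also show that a complete system whose rays are given by total orders has linear Hausdorff distance, even if every point chooses its own orders. Our construction does not cover the directions close to a coordinate hyperplane.

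## 1 Introduction

Much of elementary geometry rests on a few facts about segments: two points determine one, a piece of a segment is again a segment, and a segment can always be extended. Notions such as convexity and visibility are built on these facts.

Images and volumes are stored on a grid, where a segment has to be a path of unit steps. Rounding gives paths that look right, but two rounded segments may meet, separate and meet again. One would like paths that look straight and also keep the Euclidean properties.

This question was put in axiomatic form by Luby [8] and later by Chun *et al.* [6]. In the plane it has a complete answer: a deviation of order $\log n$ is necessary for segments of length $n$, and it is also sufficient [5, 6, 8]. In higher dimensions the planar method handles one orthant at a time. The difficulty is that segments of different orthants can run together inside a coordinate subspace, where they have to agree.

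In this paper we make all orthants agree, in every dimension and with the optimal deviation. The price is a thin neighborhood of the coordinate hyperplanes, whose width can be chosen freely. Thus we do not settle the problem of connecting *all* pairs of points with sublinear deviation.

## 2 Preliminaries

Let $e_1,\dots,e_d$ be the unit vectors of $\mathbb Z^d$. The *grid graph* joins two points whose $L_1$ distance is one.

**Definition 1.** Let $S\subseteq\mathbb Z^d\times\mathbb Z^d$. A family $\{R(p,q):(p,q)\in S\}$ is a *partial set of consistent digital segments* (partial CDS) on $S$ if every $(p,q)\in S$ satisfies the following axioms.

- **(S1) Grid path:** $R(p,q)$ is a path from $p$ to $q$ in the grid graph.
- **(S2) Symmetry:** $(q,p)\in S$ and $R(q,p)=R(p,q)$.
- **(S3) Subsegment:** if $r\in R(p,q)$, then $(p,r)\in S$ and $R(p,r)\subseteq R(p,q)$.
- **(S4) Prolongation:** there is an $r$ with $(p,r)\in S$ and $R(p,q)\subsetneq R(p,r)$.
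- **(S5) Monotonicity:** if $p_i=q_i$, then $r_i=p_i$ for all $r\in R(p,q)$.

If $S=\mathbb Z^d\times\mathbb Z^d$, the family is a *CDS*.

We require subsegments and prolongations to stay in $S$, so the axioms apply to them too. By (S2) and (S3), the part of a segment between two of its points $r,s$ is $R(r,s)$. Hence two segments have a connected intersection. Together with (S5), this also shows that $R(p,q)$ is monotone in every coordinate, so it has $\|p-q\|_1$ edges.

**Definition 2.** A partial CDS has *Hausdorff distance* $O(f(n))$ if $H(\overline{pq},R(p,q))=O(f(n))$ for all $(p,q)\in S$ with $\|p-q\|_2\le n$. Here $H$ is the Euclidean Hausdorff distance.

### 2.1 Previous work

Luby [8] and Chun *et al.* [6] studied segments with one fixed endpoint, called *consistent digital rays*. Chun *et al.* obtained $O(\log n)$ Hausdorff distance for rays in any dimension. Christ *et al.* [5] showed that every total order on $\mathbb Z$ gives a CDS in the plane, and that a suitable order gives $O(\log n)$ distance. Planar CDSs were later characterized by Chowdhury and Gibson [4]. In higher dimensions the total order method gives the following.

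**Theorem 3** (Christ *et al.* [5], rephrased). *Every total order on $\mathbb Z$ gives a partial CDS on the pairs $(p,q)$ such that $p\le q$ or $q\le p$ coordinatewise.*

These pairs form a $2^{1-d}$ fraction of all pairs. To our knowledge, no larger fraction has been covered with sublinear distance for general $d$. Chiu and Korman [2] extended the method to all orthants. They characterized the orders that give a CDS when used at every point, and showed that all of them have linear Hausdorff distance. As the next step, they proposed using different orders at different points.

The planar $\Omega(\log n)$ lower bound [6, 8] comes from Schmidt's theorem on discrepancy [9]. For rays in $\mathbb Z^d$, Chiu *et al.* [3] proved a bound of $\Omega(\log^{1/(d-1)}n)$. Their argument works inside a coordinate plane, so it does not apply to a system that avoids the coordinate hyperplanes.

**Other definitions.** A *step* is one of the vectors $\pm e_i$. We order the steps by
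$$e_1\lhd e_2\lhd\dots\lhd e_d\lhd -e_d\lhd\dots\lhd -e_2\lhd -e_1 .$$
A *slope* is a vector $\mathsf t\in\{+1,-1\}^d$. The steps of $\mathsf t$ are the vectors $t_ie_i$. We list them in increasing order as $a_1(\mathsf t),\dots,a_d(\mathsf t)$; this is the *axis-order* of [2]. The *level* of a point $x$ is $\mathsf t\cdot x$, and each step of $\mathsf t$ raises it by one. We omit $\mathsf t$ when it is clear.

A *run* of a path is a maximal sequence of equal steps. A path makes the *turn* $(a,b)$ at a vertex if it enters with step $a$ and leaves with step $b\ne a$. The turn is an *ascent* if $a\lhd b$, and a *descent* otherwise. Reversing the path changes $(a,b)$ into $(-b,-a)$, and $a\lhd b$ holds if and only if $-b\lhd -a$. Thus ascents and descents do not depend on the direction of traversal.

The *total order construction* [2, 5] for a point $p$, a slope $\mathsf t$ and a total order $\theta$ on $\mathbb Z$ is defined as follows. Let $q=p+\sum_i n_ia_i$ with all $n_i\ge0$. Sort the levels $\mathsf t\cdot p,\dots,\mathsf t\cdot q-1$ by $\theta$. The path from $p$ to $q$ takes step $a_1$ at the $n_1$ smallest of these levels, step $a_2$ at the next $n_2$, and so on.

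### 2.2 Paper organization

Call a pair $(p,q)$ *$\varepsilon$-balanced* if $|p_i-q_i|\ge\varepsilon\|p-q\|_1$ for all $i$. For $\varepsilon\le1/d$, the balanced directions form a fraction $(1-d\varepsilon)^{d-1}\ge 1-d^2\varepsilon$ of the $L_1$ unit sphere. Our main result is proved in Sections 3 and 4.

**Theorem 4 (Almost all directions).** *Let $d\ge3$, $0<\varepsilon\le 1/d$ and $\Lambda=(3\lceil2/\varepsilon\rceil)^{2^{d-1}}$. There is an explicit partial CDS in $\mathbb Z^d$ with the following properties, where $C$ depends only on $d$.*

1. *It contains $R(p,q)$ for every $\varepsilon$-balanced pair with $\|p-q\|_1\ge C\Lambda/\varepsilon$.*
2. *Each of its segments satisfies $H(\overline{pq},R(p,q))\le C\bigl(\Lambda+\log(1+\|p-q\|_1)\bigr)$.*

In particular, the Hausdorff distance is $O(\log n)$, and $\varepsilon$ only affects the additive term.

The idea is to give every orthant its own scale. A piece shared by two orthants must be short compared with the finer of the two scales. On the coarser scale, a piece this short lies in a coordinate plane. Hence only turns have to be compared. The axis-order makes these agree with just two exceptions, which we repair by a local detour.

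In Section 5 we show that the logarithm cannot be avoided, however many directions we give up.

**Theorem 5 (Lower bound in any cone).** *Let $d\ge2$ and let $\mathcal C\subseteq\mathbb R^d$ be a nonempty open cone. If a partial CDS contains $R(p,q)$ for all sufficiently distant $p,q$ with $q-p\in\mathcal C$, then its Hausdorff distance is not $o(\log n)$.*

Finally, in Section 6 we answer the proposal of Chiu and Korman in the negative.

**Theorem 6 (Different orders at different points).** *Let $d\ge3$. Consider a CDS in which, for every point $p$ and slope $\mathsf t$, the segments from $p$ with slope $\mathsf t$ are given by the total order construction for some order $\theta^p_{\mathsf t}$. Its Hausdorff distance is $\Omega(n)$.*

Two routine estimates are proved in the Appendix.

## 3 Constructing the lines of one slope

We construct paths that are infinite in both directions, and use their finite subpaths as segments. We say that two monotone paths are *consistent* if, whenever both contain two points $p$ and $q$, they coincide between $p$ and $q$.

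**Observation 7.** *The finite subpaths of a family of pairwise consistent, monotone, doubly infinite grid paths form a partial CDS.*

Indeed, consistency makes $R(p,q)$ well defined, and the five axioms are then immediate.

Since segments are undirected, we only need the $m=2^{d-1}$ slopes with $t_1=+1$. All of them have $a_1=e_1$. The two slopes
$$\mathsf t=(+1,+1,\dots,+1,\sigma),\qquad \sigma=\pm1,$$
are called *exceptional*, and the others are *regular*. The *partner* of the exceptional slope $\mathsf t$ is
$$\mathsf t^*=(+1,-1,\dots,-1,\sigma),$$
which is regular because $d\ge3$. The following facts can be read off the axis-order.

**Observation 8.** *Consider slopes with $t_1=+1$.*

1. *If $\mathsf t$ is regular, then $a_d(\mathsf t)=-e_j$ for some $2\le j\le d-1$. No slope has this step as its $a_2$.*
2. *If $\mathsf t$ is exceptional, then $a_d(\mathsf t)=\sigma e_d$. No other slope has this step as its $a_d$, and $\mathsf t^*$ is the only slope that has it as its $a_2$.*

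For example, if $d=3$ the exceptional slopes have steps $(e_1,e_2,e_3)$ and $(e_1,e_2,-e_3)$. Their partners have steps $(e_1,e_3,-e_2)$ and $(e_1,-e_3,-e_2)$.

Number the slopes $\mathsf t^1,\dots,\mathsf t^m$ so that the two exceptional ones come last. Let $K=\lceil2/\varepsilon\rceil$ and
$$L_j=(3K)^j\quad(0\le j\le m),\qquad w_j=L_j/K=3L_{j-1}\quad(1\le j\le m).$$
We call $L_j$ the *period* of $\mathsf t^j$. Note that $L_m=\Lambda$. For the rest of this section fix $\mathsf t=\mathsf t^j$, and write $L=L_j$ and $w=w_j$.

### 3.1 A total order with long runs

Let $\gamma=(\sqrt5-1)/2$ and let $\{\cdot\}$ denote the fractional part. We give each level the *label*
$$u(kL+r)=\frac{r+\{k\gamma\}}{L}\in[0,1)\qquad(k\in\mathbb Z,\ 0\le r<L).$$
The labels are distinct, so they define a total order on $\mathbb Z$.

Thresholds $0=\tau_0<\tau_1<\dots<\tau_d=1$ are *admissible* if $\tau_i-\tau_{i-1}\ge1/K$ for all $i$. A *plain line* with admissible thresholds $\tau$ is a doubly infinite path that, at every level $s$, takes the step $a_i$ for which $\tau_{i-1}\le u(s)<\tau_i$. For each admissible $\tau$, exactly one plain line passes through each point.

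An *epoch* is the range between two consecutive multiples of $L$. Within an epoch the labels increase in increments of $1/L$, which gives the following.

**Observation 9.** *In every epoch, a plain line consists of a run of $a_1$, a run of $a_2$, and so on up to a run of $a_d$. Each run has at least $w$ edges. The only descents are the turns $(a_d,e_1)$ at levels divisible by $L$.*

The next lemma is the argument behind Theorem 3.

**Lemma 10.** *Any two plain lines of slope $\mathsf t$ are consistent.*

*Proof.* Suppose that lines with thresholds $\tau$ and $\tau'$ both contain $p$ and $q$. Fix $i$. Between $p$ and $q$, the first line takes one of the steps $a_1,\dots,a_i$ exactly at the levels with label below $\tau_i$. The second does so exactly at the levels with label below $\tau_i'$. One of these two sets contains the other. They have the same size, since this size is determined by $q-p$. Hence they are equal for every $i$, and the lines take the same steps. ∎

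**Lemma 11.** *There is an absolute constant $c_0$ such that, for all $x\in[0,1]$, the number of labels below $x$ among any $n$ consecutive levels differs from $xn$ by at most*
$$\Delta(n)=2L+c_0\log(n+1).$$

The proof is in the Appendix.

### 3.2 Moving the descents of the exceptional slopes

Let $\mathsf t$ be exceptional and let $z=a_d=\sigma e_d$. Its plain lines make the turn $(z,e_1)$, whereas those of $\mathsf t^*$ make the opposite turn $(e_1,z)$. To prevent a conflict, we move every descent to a place where an epoch of $\mathsf t^*$ begins.

Let $M$ be the period of $\mathsf t^*$. Since $\mathsf t^*$ comes before $\mathsf t$, we have $M\le L_{j-1}=w/3$. Take a plain line and a multiple $B$ of $L$, and let $v$ be the point of the line at level $B-M$. By Observation 9, the $2M$ steps after $v$ are $z^Me_1^M$, where exponents denote repetition. Choose $r\in\{0,\dots,M-1\}$ with $\mathsf t^*\cdot v+r\equiv0\pmod M$, and make the replacement
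$$z^M\,e_1^M\quad\longmapsto\quad z^{r}\,e_1^{r}\,z^{M-r}\,e_1^{M-r}.$$
The new piece has the same endpoints as the old one. Doing this for every $B$ gives a *rerouted line*.

**Lemma 12.** *Rerouted lines have the following properties.*

1. *Every descent is a turn $(z,e_1)$ at a point $x$ with $\mathsf t^*\cdot x\equiv0\pmod M$.*
2. *There is a bijection $\Phi$ of $\mathbb Z^d$ that maps every plain line to its rerouted line. It preserves levels and changes each coordinate by at most $M$.*

*Proof.* The replaced piece is preceded by a step $z$ and followed by a step $e_1$. Its descents occur after $r$ steps (if $r>0$) and after $r+M$ steps. Both $z$ and $e_1$ raise $\mathsf t^*\cdot x$ by one, so the first claim follows from the choice of $r$.

For the second claim, note that
$$\mathsf t^*\cdot v=B-M-2(v_2+\dots+v_{d-1}).$$
The coordinates $2,\dots,d-1$ are constant along the piece, so $r$ is determined by these coordinates and by $B$. Thus a point $x$ of the old piece is replaced by
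$$\Phi(x)=x+h(x)\,(e_1-z),$$
where $|h(x)|\le M$ and $h(x)$ depends only on $\mathsf t\cdot x$ and $x_2,\dots,x_{d-1}$. In particular, $h$ does not depend on the line. Set $h=0$ at all remaining levels. Adding $e_1-z$ changes none of the quantities on which $h$ depends, so $x\mapsto x-h(x)(e_1-z)$ is the inverse of $\Phi$. ∎

### 3.3 Properties of the construction

By a *$\mathsf t$-line* we mean a plain line if $\mathsf t$ is regular, and a rerouted line if $\mathsf t$ is exceptional. To treat both cases together, let $\Phi$ be the identity and $M=0$ when $\mathsf t$ is regular.

**Proposition 13.** *For a constant $C$ that depends only on $d$, the following statements hold.*

1. *Any two $\mathsf t$-lines are consistent.*
2. *If $(p,q)$ is $\varepsilon$-balanced, $q-p$ has sign vector $\mathsf t$, and $\|p-q\|_1\ge C\Lambda/\varepsilon$, then some $\mathsf t$-line contains $p$ and $q$.*
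3. *A subpath of a $\mathsf t$-line with $n$ edges has Hausdorff distance at most $C(\Lambda+\log(n+1))$ from the segment joining its endpoints.*

*Proof.* The first claim follows from Lemma 10, because $\Phi$ is a level-preserving bijection.

For the second, let $n=\|p-q\|_1$ and write $\Phi^{-1}(q)-\Phi^{-1}(p)=\sum_i n_ia_i$. Then $\sum_i n_i=n$ and $n_i\ge\varepsilon n-2M$. Since $M\le L\le\Lambda$ and $\Lambda\ge1/\varepsilon$, a large enough $C$ ensures
$$2M+2\Delta(n)\le\varepsilon n/2 .$$
In particular, all $n_i$ are positive. For $1\le i<d$, choose $\tau_i$ so that exactly $n_1+\dots+n_i$ of the levels $\mathsf t\cdot p,\dots,\mathsf t\cdot q-1$ have a label below $\tau_i$. By Lemma 11,
$$(\tau_i-\tau_{i-1})\,n\ \ge\ n_i-2\Delta(n)\ \ge\ \varepsilon n/2\ \ge\ n/K\qquad(1\le i\le d).$$
Hence $\tau$ is admissible. The plain line through $\Phi^{-1}(p)$ with these thresholds passes through $\Phi^{-1}(q)$, and its image contains $p$ and $q$.

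For the third, let $X_0,\dots,X_n$ be the subpath. Let $\tau$ be the thresholds of its line and put $\alpha=\sum_i(\tau_i-\tau_{i-1})a_i$. By Lemmas 11 and 12, every coordinate of $X_k-X_0-k\alpha$ has absolute value at most $2\Delta(n)+2M$. Therefore $X_k$ is within distance $\sqrt d\,(4\Delta(n)+4M)$ of the point $X_0+\frac kn(X_n-X_0)$. Every point of the Euclidean segment is within distance one of such a point, and the claim follows. ∎

## 4 Gluing the orthants

It remains to show that lines of different slopes are consistent. We first do this for pieces that lie in a plane, and then show that no other pieces need to be considered.

### 4.1 Pieces in a coordinate plane

**Lemma 14.** *Let $P$ and $P'$ be subpaths of a $\mathsf t$-line and a $\mathsf t'$-line, where $\mathsf t\ne\mathsf t'$. If they have the same endpoints $p,q$, and these differ in at most two coordinates, then $P=P'$.*

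*Proof.* Both paths are monotone, so they use the same steps from $p$ to $q$. We may assume that they use exactly two different steps. If neither path has a descent, then each consists of a run of the smaller step followed by a run of the larger one, and $P=P'$.

Suppose then, without loss of generality, that $P$ has a descent. Every descent involves the first coordinate, so we can name the endpoints so that $p_1<q_1$. Both lines are then traversed in the direction of their own slopes. The two steps are $e_1$ and $z=a_d(\mathsf t)$.

The path $P'$ contains a turn between $e_1$ and $z$. In a $\mathsf t'$-line, the step $e_1$ forms turns only with $a_2(\mathsf t')$ and $a_d(\mathsf t')$. Thus $z$ is one of these two steps.

*Case 1: $\mathsf t$ is regular.* By Observation 8, $z=a_d(\mathsf t')$ and $\mathsf t'$ is regular too. Both lines are plain. In a plain line a run of $e_1$ is followed by $a_2$, which differs from $a_d$ because $d\ge3$. So both $P$ and $P'$ consist of a run of $z$ followed by a run of $e_1$, and $P=P'$.

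*Case 2: $\mathsf t$ is exceptional.* By Observation 8, $\mathsf t'=\mathsf t^*$. Let $x$ be a vertex at which $P$ has a descent. By Lemma 12, $\mathsf t^*\cdot x$ is a multiple of the period of $\mathsf t^*$. Both steps of $P$ raise the level with respect to $\mathsf t^*$, so
$$\mathsf t^*\cdot p<\mathsf t^*\cdot x<\mathsf t^*\cdot q .$$
Hence $P'$ has an interior vertex at which an epoch of $\mathsf t^*$ begins. By Observation 9, $P'$ enters this vertex with the step $a_d(\mathsf t^*)=-e_2$. This is neither $e_1$ nor $z=\pm e_d$, a contradiction. ∎

### 4.2 Reduction to the planar case

**Lemma 15.** *Let $P$ be a subpath of a $\mathsf t^j$-line.*

1. *If $P$ does not use all $d$ steps of $\mathsf t^j$, then it has fewer than $2L_j$ edges.*
2. *If $P$ has fewer than $2L_{j-1}$ edges, then it uses at most two different steps.*

*Proof.* A subpath with $2L_j$ edges contains a whole epoch. An epoch of a plain line uses all $d$ steps. This remains true after rerouting, which only affects the first and last $M<w_j$ edges of the epoch. This proves the first claim.

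A subpath of a plain line with three different steps contains a whole run, and so has at least $w_j=3L_{j-1}$ edges. This proves the second claim for plain lines.

Now let the line be rerouted. If $P$ uses only $a_1$ and $a_d$, we are done. Otherwise, $P$ contains an edge with one of the steps $a_2,\dots,a_{d-1}$. At least $w_j-M\ge2L_{j-1}$ edges separate such an edge from every replaced piece. Hence $P$ is also a subpath of the plain line, and the previous case applies. ∎

**Lemma 16.** *If $i<j$, then every $\mathsf t^i$-line is consistent with every $\mathsf t^j$-line.*

*Proof.* Suppose that the two lines share $p$ and $q$. Let $P$ and $P'$ be their respective subpaths between these points. Both have $\|p-q\|_1$ edges.

If $p$ and $q$ differed in all coordinates, the sign vector of $q-p$ would be both $\pm\mathsf t^i$ and $\pm\mathsf t^j$. This is impossible, as the two slopes are distinct and both have first entry $+1$. So $P$ does not use all steps of $\mathsf t^i$.

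By the first part of Lemma 15, $\|p-q\|_1<2L_i\le2L_{j-1}$. By the second part, $P'$ uses at most two steps. Thus $p$ and $q$ differ in at most two coordinates, and Lemma 14 gives $P=P'$. ∎

*Proof of Theorem 4.* Take all $\mathsf t^j$-lines for $1\le j\le m$. They are pairwise consistent by Proposition 13(1) and Lemma 16. By Observation 7, their subpaths form a partial CDS. The two stated properties are parts (2) and (3) of Proposition 13, after exchanging $p$ and $q$ if $q_1<p_1$. ∎

**Remark.** In a bounded grid $\{1,\dots,N\}^d$ we can let $\varepsilon$ tend to zero. Take $\delta=2^{-d}$ and $\varepsilon=N^{-\delta}$, so that $\Lambda=O(\sqrt N)$. A pair whose coordinate differences are all at least $d\varepsilon N$ is balanced, and for large $N$ it is distant enough for Theorem 4. Hence all but an $O(N^{-\delta})$ fraction of the pairs in the grid can be joined consistently with Hausdorff distance $O(\sqrt N)$.

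## 5 A lower bound in every cone

In this section we prove Theorem 5. We first show that the lines of any fixed direction almost never branch. This counting step is in the spirit of the argument of Burton and Keane [1] in percolation theory. It allows us to run an induction over scales of the kind used by Schmidt [9] and by Tijdeman and Wagner [10].

Suppose that a partial CDS as in the theorem has Hausdorff distance $o(\log n)$. After reflecting coordinates and shrinking $\mathcal C$, we may assume that $\mathcal C$ lies in the open positive orthant. In this section all norms are $L_1$ norms, and the level of a point is the sum of its coordinates.

### 5.1 Lines with a given direction

The *direction* of a segment $X_0,\dots,X_n$ is $(X_n-X_0)/n$. The following estimate is proved in the Appendix.

**Lemma 17.** *There is a nondecreasing function $F(n)=o(\log n)$ with the following property. If $P$ is a subsegment with $n\ge1$ edges of a segment $Q$, then the directions of $P$ and $Q$ differ by at most $F(n)/n$.*

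Let $\alpha\in\mathcal C$ be a rational vector with $\|\alpha\|=1$. An *$\alpha$-line* is a doubly infinite path $(X_k)$ with steps in $\{e_1,\dots,e_d\}$ such that every finite subpath is a segment and
$$\|X_{k+n}-X_k-n\alpha\|\le F(n)\qquad\text{for all }k\in\mathbb Z,\ n\ge1. \tag{1}$$

**Lemma 18.** *Every point lies on an $\alpha$-line.*

*Proof.* Let $p$ be the point, and let $G$ be a positive integer with $G\alpha\in\mathbb Z^d$. For large $k$, the segment $R(p,p+k^2G\alpha)$ exists. Using (S2), (S3) and (S4), prolong it by $k$ edges beyond $p$. The result is monotone, so all its steps are positive. Its direction tends to $\alpha$ as $k\to\infty$.

By compactness, a subsequence of these segments converges to a doubly infinite path through $p$. Every finite subpath of the limit lies in infinitely many of them. So it is a segment, and Lemma 17 gives (1). ∎

Call a point *$\alpha$-branching* if two $\alpha$-lines through it enter by different edges or leave by different edges. Let $Q_n=\{1,\dots,n\}^d$.

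**Lemma 19.** *The cube $Q_n$ contains $o(n^d)$ $\alpha$-branching points.*

*Proof.* For each branching point $v\in Q_n$, choose two $\alpha$-lines that witness this. Let $p,p'$ be their points at level $0$, and $q,q'$ their points at level $dn+1$.

The point $p$ lies on a fixed hyperplane within distance $O(n)$ of the origin, so there are $O(n^{d-1})$ possibilities for it. By (1), the point $p'$ is within distance $O(\log n)$ of $p$, and $q,q'$ are within distance $O(\log n)$ of $p+(dn+1)\alpha$. Hence there are $O(n^{d-1}\log^{3d}n)$ possible quadruples $(p,q,p',q')$.

The intersection $R(p,q)\cap R(p',q')$ is a path, and $v$ is one of its ends. So each quadruple accounts for at most two points $v$. ∎

### 5.2 Every scale adds a constant

For a path $X$ and an interval $I$ of indices, define the *width*
$$\rho_\alpha(X,I)=\sum_{i=1}^d\Bigl(\max_{k\in I}(X_k-k\alpha)_i-\min_{k\in I}(X_k-k\alpha)_i\Bigr).$$
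It depends only on $\alpha$ and on the subpath indexed by $I$. By (1), a subpath of an $\alpha$-line with $\ell$ edges has width at most $dF(\ell)$.

**Lemma 20.** *For every path $X_0,\dots,X_{3\ell}$ there is a point $c(X)\in\mathbb R^d$ such that, for all $\alpha$,*
$$\rho_\alpha(X,[0,3\ell])\ \ge\ \tfrac12\rho_\alpha(X,[0,\ell])+\tfrac12\rho_\alpha(X,[2\ell,3\ell])+\tfrac \ell2\,\|\alpha-c(X)\| .$$

*Proof.* Fix a coordinate $i$. Let $T_1,T_2$ be the maxima of $(X_k-k\alpha)_i$ on $[0,\ell]$ and on $[2\ell,3\ell]$, and let $B_1,B_2$ be the minima. The contribution of coordinate $i$ to the left side is at least
$$\max(T_1,T_2)-\tfrac12(B_1+B_2)=\tfrac12(T_1-B_1)+\tfrac12(T_2-B_2)+\tfrac12|T_1-T_2| .$$
As a function of $\alpha_i\in\mathbb R$, the difference $T_1-T_2$ is continuous and piecewise linear. Each of its slopes has the form $k_2-k_1\ge\ell$, with $k_1\le\ell$ and $k_2\ge2\ell$. It therefore has a zero $c_i$, which depends only on $X$, and $|T_1-T_2|\ge\ell|\alpha_i-c_i|$. Summing over $i$ proves the lemma. ∎

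*Proof of Theorem 5.* For a positive integer $G$, let
$$A=\{\alpha\in\mathcal C:\ \|\alpha\|=1,\ G\alpha\in\mathbb Z^d\}.$$
There is a constant $c_1>0$ such that $|A|\ge c_1G^{d-1}$ for all large $G$. Choose $\eta>0$ with $(12\eta)^{d-1}\le c_1/2$. Fix a positive integer $J$, put $N=3^J$, and fix a large $G\ge N/\eta$.

For each $\alpha\in A$ and $v\in\mathbb Z^d$, use Lemma 18 to choose an $\alpha$-line $X(\alpha,v)$ with $X_0=v$. Pick $\alpha\in A$ and $v\in Q_n$ independently and uniformly at random. Write $X=X(\alpha,v)$ and
$$g(\ell)=\mathbb E\,\rho_\alpha(X,[0,\ell]).$$
We claim that, whenever $3\ell\le N$,
$$g(3\ell)\ge g(\ell)+\eta/4-o(1)\qquad\text{as }n\to\infty. \tag{2}$$
To prove this we estimate the last two terms of Lemma 20.

*The second term.* For a given $\alpha$, call $v$ *good* if all points within distance $N$ of $v$ lie in $Q_n$ and are not $\alpha$-branching. By Lemma 19, all but $o(n^d)$ points of $Q_n$ are good.

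For a good $v$, the part of $X(\alpha,v)$ with indices $[2\ell,3\ell]$ equals the first $\ell$ edges of $X(\alpha,X_{2\ell})$, because two $\alpha$-lines cannot separate at a non-branching point. For the same reason, the map $v\mapsto X_{2\ell}(\alpha,v)$ is injective on good points. Its image thus covers all but $o(n^d)$ points of $Q_n$. Since the widths are at most $dF(N)$ and $A$ is finite,
$$\mathbb E\,\rho_\alpha(X,[2\ell,3\ell])\ge g(\ell)-o(1).$$

*The third term.* Condition on $v$. The subpath $X_0,\dots,X_{3\ell}$ is a segment, so it is determined by its last point. Hence there are at most $(3\ell+1)^{d-1}\le(4\ell)^{d-1}$ possible values of $c(X)$.

An element of $A$ is determined by its first $d-1$ coordinates. So at most $(2\eta G/\ell+1)^{d-1}\le(3\eta G/\ell)^{d-1}$ elements of $A$ lie within distance $\eta/\ell$ of a given point. Therefore
$$\Pr\bigl[\|\alpha-c(X)\|\le\eta/\ell\bigr]\le(12\eta)^{d-1}/c_1\le\tfrac12 .$$
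The third term thus has expectation at least $\eta/4$, which proves (2).

Sum (2) over $\ell=1,3,\dots,3^{J-1}$ and let $n\to\infty$. Since $0\le g(1)$ and $g(N)\le dF(N)$, we obtain $dF(3^J)\ge\eta J/4$. This holds for every $J$, and $\eta$ does not depend on $J$. This contradicts $F(n)=o(\log n)$. ∎

## 6 Using different total orders at different points

We use the following result on rays.

**Theorem 21** (Chiu and Korman [2], rephrased). *Let $d\ge3$. Suppose that the total order constructions at $p$, with one order $\theta_{\mathsf t}$ for each of the $2^d$ slopes, together form a system of consistent digital rays. Then, for $i,j\ge0$, whether $\mathsf t\cdot p+i$ precedes $\mathsf t\cdot p+j$ in $\theta_{\mathsf t}$ does not depend on $\mathsf t$.*

Consider a CDS as in Theorem 6. By Theorem 21, each point $p$ has a single order $\prec_p$ on $\{0,1,2,\dots\}$ that governs all segments from $p$. Here the number $k$ stands for the $k$-th step of the segment, counted from zero.

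**Lemma 22.** *Let $b=\pm e_2$ and $i,j\ge1$. If $i\prec_p j$, then $i-1\prec_{p+b}j-1$.*

*Proof.* If $b=e_2$, let $(a,c)=(e_1,e_3)$. If $b=-e_2$, let $(a,c)=(-e_3,-e_1)$. In both cases $a\lhd b\lhd c$ are steps of one slope. Fix $n>\max(i,j)$ and assign steps to $0,\dots,n-1$ as follows.

- If $i\prec_p0$, assign $a$ to all $k\preceq_p i$, and $b$ to the rest.
- If $0\prec_p i$, assign $b$ to all $k\preceq_p i$, and $c$ to the rest.

By the total order construction, the resulting path is a segment $R(p,q)$. It starts with $b$, and its step $i$ comes strictly before its step $j$ in the axis-order. Removing the first edge gives $R(p+b,q)$, in which these two steps have numbers $i-1$ and $j-1$. This segment is given by $\prec_{p+b}$, so $i-1\prec_{p+b}j-1$. ∎

*Proof of Theorem 6.* Apply Lemma 22 at $p$ with $b=e_2$, and then at $p+e_2$ with $b=-e_2$. For $i,j\ge2$ we find that $i\prec_pj$ implies $i-2\prec_pj-2$. The converse holds because the order is total. Hence $\prec_p$ is monotone on the even numbers, and also on the odd numbers.

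Let $q=p+ne_1+3ne_2$. The steps $e_1$ of $R(p,q)$ occur at the $n$ smallest elements of $\{0,\dots,4n-1\}$. Say that $n_0$ of them are even and $n_1$ are odd. By monotonicity, the even ones lie among the first $2n_0$ or among the last $2n_0$ positions. Likewise, the odd ones lie among the first or the last $2n_1$ positions.

Thus $R(p,q)$ contains at least $4n-2n_0-2n_1=2n$ consecutive steps $e_2$. Along these steps, the signed distance to the line through $p$ and $q$ changes by at least $2n/\sqrt{10}$. So $H(\overline{pq},R(p,q))\ge n/\sqrt{10}$. ∎

## 7 Conclusions

Away from the coordinate hyperplanes, the problem of consistent digital segments has the same answer in every dimension as in the plane. Logarithmic Hausdorff distance can be achieved in all orthants at once, and it cannot be improved in any cone.

Whether a complete CDS with $o(n)$ Hausdorff distance exists in every dimension is not decided here. Our gluing argument needs every line to use all $d$ steps in each epoch, and this fails as the direction approaches a hyperplane. We do not know whether our partial CDS extends to a CDS. By Theorem 6, a complete system with sublinear distance needs rays that do not all come from the total order construction.

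We have not tried to optimize $\Lambda$, whose exponent is the number of slopes. It would be interesting to know how the additive term must grow as $\varepsilon$ tends to zero.

## A Deferred proofs

### Proof of Lemma 11

The number $\gamma$ has bounded partial quotients. Hence, for every interval $I\subseteq[0,1)$, the number of $k\in\{1,\dots,h\}$ with $\{k\gamma\}\in I$ differs from $h|I|$ by $O(\log(h+1))$ [7, Chapter 2, Theorem 3.4]. The same holds for any $h$ consecutive integers, since shifting $k$ rotates $I$ into a union of at most two intervals.

The $n$ levels consist of $h\le n$ complete epochs and fewer than $2L$ other levels. The epoch that starts at level $kL$ has $\lfloor xL\rfloor$ labels below $x$, plus one more if $\{k\gamma\}<\{xL\}$. So the complete epochs contribute $xLh+O(\log(h+1))$ such labels. The other levels add an error of at most $2L$. ∎

### Proof of Lemma 17

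Let $f(n)$ be the maximum of
$$\Bigl\|X_k-X_0-\tfrac k\ell(X_\ell-X_0)\Bigr\|$$
over all segments $X_0,\dots,X_\ell$ with $1\le\ell\le n$ and all $0\le k\le\ell$.

Suppose that such a segment has Hausdorff distance $H$. Then $X_k$ is within $L_1$ distance $\sqrt d\,H$ of some point $y$ of the Euclidean segment. By monotonicity, $\|X_k-X_0\|=k$, so $\|y-X_0\|$ differs from $k$ by at most $\sqrt d\,H$. Hence the displayed norm is at most $2\sqrt d\,H$, and $f(n)=o(\log n)$. Define
$$F(n)=\sum_{i\ge0}2^{1-i}f(2^{i+1}n).$$
This function is nondecreasing, and $F(n)=o(\log n)$.

Choose nested subsegments $P=P_0\subset P_1\subset\dots\subset P_s=Q$ such that $P_i$ has $2^in$ edges for $i<s$, and $Q$ has at most $2^sn$ edges. Apply the definition of $f$ to the two endpoints of $P_i$ inside $P_{i+1}$. This shows that the directions of $P_i$ and $P_{i+1}$ differ by at most $2f(2^{i+1}n)/(2^in)$. Summing over $i$ gives the bound $F(n)/n$. ∎
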